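\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Convergence Proof for\\Sparse Approximation Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the convergence theorem of Balavoine, Romberg and Rozell for the Locally Competitive Algorithm (LCA), a neural network for sparse approximation. Earlier proofs differentiate a nonsmooth objective along a nonsmooth output. We evaluate the objective on a running average of the output instead. Jensen's inequality then gives one estimate that controls active and inactive nodes together, with no generalized chain rule and no invariance principle. The proof covers every activation function allowed in the original theorem, including those whose objective is neither convex nor coercive. We also obtain the exponential convergence rate from one energy function that is unaffected by switches of the active set.
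\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{parse} approximation describes a signal by a few elements of a large dictionary, usually by minimizing a squared error plus a penalty on the coefficients. The Locally Competitive Algorithm (LCA) of Rozell et al.~\cite{rozell} assigns this minimization to an analog network of thresholding nodes. The main theorem of Balavoine, Romberg and Rozell~\cite[Th.~1]{brr} describes what the network computes: fixed points give critical points of the objective, the outputs approach the set of these points, and the whole state converges when they are isolated.

The difficulty in proving this comes from the threshold. In Hopfield's classical argument~\cite{hopfield}, the energy is smooth and decreases whenever the state moves. The LCA objective has corners, and it does not register the motion of nodes below threshold. The proof in~\cite{brr} therefore uses Clarke's chain rule and treats active and inactive nodes in separate stages. A later proof uses the nonsmooth {\L}ojasiewicz inequality~\cite{brr2}. Tang~\cite{tang} reported gaps in both and gave a proof for convex penalties, which extends LaSalle's invariance principle, differentiates the objective almost everywhere, and identifies a largest invariant set. For a Lipschitz activation function, the LCA can also be rewritten as the system of Bo\c{t} and Csetnek~\cite{bot}. Their analysis allows nonconvex objectives. It uses Br\'ezis's chain rule and a second energy estimate, and it assumes bounded trajectories or a coercive objective. The hypotheses of~\cite{brr} do not provide convexity, coercivity or a Lipschitz constant.

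Our proof rests on one observation. If the output is passed through a first-order filter, the objective at the filtered output obeys a descent inequality with an integrable error. The dissipation in this inequality is continuous, and its decay alone forces every limit point of the state to be a fixed point. Only $C^1$ functions of time are differentiated, and the active set plays no role.

Several ingredients are borrowed. The filter is the change of variables between Hopfield and firing-rate networks described by Miller and Fumarola~\cite{miller}, and a firing-rate version of the LCA is studied in~\cite{centorrino}. The descent computation follows that of Gokhale, Davydov and Bullo~\cite{gokhale} for proximal gradient dynamics, where it is done with Dini derivatives and followed by an invariance principle. See also~\cite{betteti} and~\cite[App.~B.2]{avram} for the energy of firing-rate networks. As noted in~\cite{betteti}, the change of variables introduces a time-varying input that complicates Lyapunov arguments. What we add is a bound that makes this input harmless, a filter on the penalty that removes the nonsmooth calculus, and a boundedness argument that needs no coercivity.

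Section~\ref{sec:back} describes the network and the filter. Section~\ref{sec:conv} states the main theorem, whose entire proof consists of Section~\ref{sec:dyn} and the two appendices. Section~\ref{sec:rate} gives a short proof of the rate theorem~\cite[Th.~3]{brr}, and Section~\ref{sec:ex} works out an example.

\section{Background}
\label{sec:back}

This section fixes the problem and the network, both as in~\cite{brr}, and makes two observations about the dynamics. We write $\|\cdot\|$ for the Euclidean norm and its operator norm.

\subsection{Sparse Approximation}

Given a signal $y\in\R^M$, a dictionary $\Phi\in\R^{M\times N}$ and $\lambda>0$, the objective is
\begin{equation}
V(a)=\tfrac12\|y-\Phi a\|^2+\lambda\sum_{n=1}^N C(a_n).
\label{eq:V}
\end{equation}
The cost $C$ favors zero coefficients. The best-known choice, $C(s)=|s|$, gives basis pursuit de-noising.

\subsection{LCA Structure}

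Put $b=\Phi^\top y$ and $G=\Phi^\top\Phi-I$. The state $u$ and the output $a$ of the LCA obey
\begin{equation}
\tau\dot u=-u+b-Ga,\qquad a=T(u).
\label{eq:dyn}
\end{equation}
We rescale time so that $\tau=1$, except in the statement of Theorem~\ref{th:rate}. The activation function acts entrywise by
\begin{equation}
T(s)=\begin{cases}0,&|s|\le\lambda,\\ f(s),&|s|>\lambda,\end{cases}
\label{eq:T}
\end{equation}
where $f$ is continuous for $|s|\ge\lambda$, differentiable for $|s|>\lambda$, and satisfies
\begin{equation}
\begin{gathered}
f(-s)=-f(s),\qquad f(\lambda)=0,\\
f'(s)>0\ \text{ and }\ f(s)\le s\quad\text{for }s>\lambda.
\end{gathered}
\label{eq:cond}
\end{equation}
Thus $T$ is continuous and nondecreasing, and
\begin{equation}
a_n\text{ and }u_n-a_n\text{ are nonnegative multiples of }u_n.
\label{eq:sign}
\end{equation}
The \emph{active set} is $\Gamma=\{n:|u_n|>\lambda\}$.

The cost is continuous, with $C(0)=0$, and is tied to the activation function by
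\[
\lambda C'(s)=f^{-1}(s)-s\qquad(s\ne0).
\]
This relation defines $C$ on the open interval $J=T(\R)$, which is all of $\R$ unless $f$ is bounded, and we consider $V$ on $J^N$. By \eqref{eq:sign}, $C\ge0$. We split the objective as $V=Q+P$, where
\begin{align*}
Q(a)&=\tfrac12\|y-\Phi a\|^2-\tfrac12\|a\|^2,\\
P(a)&=\sum_n\int_0^{a_n}f^{-1}(s)\,ds.
\end{align*}
Then $\nabla Q(a)=Ga-b$. Since $f^{-1}$ is increasing, $P$ is convex even when $C$ is not.

The subgradient $\partial V(a)$ is the convex hull of the limits of $\nabla V(x)$ as $x\to a$ outside a null set~\cite[Th.~2.5.1]{clarke}, for which we take the union of the coordinate hyperplanes. It is needed only to define the \emph{critical points}, those with $0\in\partial V(a)$.

For $x\in J^N$ and $u\in\R^N$, define the Fenchel--Young gap
\[
\Delta(x,u)=P(x)-P(T(u))-u^\top\bigl(x-T(u)\bigr).
\]
It is a continuous function. The next lemma is checked in Appendix~\ref{app:lem}.

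\begin{lemma}
\label{lem}
For $x,a\in J^N$ and $u\in\R^N$:
\begin{enumerate}
\item[(i)] $\Delta(x,u)\ge0$, with equality if and only if $x=T(u)$;
\item[(ii)] $\partial V(a)=\{Ga-b+v:\ T(v)=a\}$.
\end{enumerate}
\end{lemma}

\subsection{LCA Node Dynamics}
\label{sec:dyn}

The right side of \eqref{eq:dyn} is continuous in $u$, so $C^1$ solutions exist locally. We do not need them to be unique: a \emph{trajectory} is any maximal solution.

The first observation is that trajectories grow at most linearly. Write \eqref{eq:dyn} as
\begin{equation}
\dot u=\Phi^\top(y-\Phi a)-(u-a).
\label{eq:dyn2}
\end{equation}
By \eqref{eq:sign},
\begin{align*}
\frac{d}{dt}\sum_n\int_0^{u_n}T(s)\,ds=a^\top\dot u
&\le(\Phi a)^\top(y-\Phi a)\\
&\le\tfrac14\|y\|^2.
\end{align*}
The $n$th integral is at least $T(2\lambda)(|u_n|-2\lambda)$, and $T(2\lambda)>0$. Hence every trajectory exists for all $t\ge0$, and
\begin{equation}
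\|a(t)\|\le\|u(t)\|\le K(1+t),
\label{eq:growth}
\end{equation}
where one constant $K$ serves all initial states in a given bounded set.

The second observation is that the state can be recovered from a running average of the output~\cite{miller}. Let
\begin{equation}
x(t)=e^{-t}a(0)+\int_0^te^{s-t}a(s)\,ds,
\label{eq:x}
\end{equation}
so that $\dot x=a-x$. The weights are positive and have total mass one. Therefore $x(t)\in J^N$ and $\|x(t)\|\le K(1+t)$. The vector $w=u-b+Gx$ satisfies
\[
\dot w=(-u+b-Ga)+G(a-x)=-w
\]
and $w(0)=-\dot u(0)$. Thus
\begin{equation}
u=b-Gx+w,\qquad w(t)=-e^{-t}\dot u(0).
\label{eq:state}
\end{equation}

\section{Convergence Results}
\label{sec:conv}

We first state the main theorem, and then record its consequence for the support of the output.

\subsection{Global Asymptotic Convergence}

A \emph{fixed point} is a state with $u^*=b-GT(u^*)$. It is \emph{stable} if, for every $\epsilon>0$, all trajectories starting close enough to $u^*$ stay within $\epsilon$ of it.

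\begin{definition}
The outputs are \textbf{globally quasi-convergent} if, on every trajectory, the distance from $a(t)$ to the set of outputs of fixed points tends to zero.
\end{definition}

\begin{definition}
The network is \textbf{globally convergent} if every trajectory converges to a fixed point. It is \textbf{globally asymptotically stable} if one stable fixed point is the limit of all trajectories.
\end{definition}

\begin{theorem}
\label{th:main}
Consider the network \eqref{eq:dyn} with any activation function satisfying \eqref{eq:T} and \eqref{eq:cond}.
\begin{enumerate}
\item $T$ maps the fixed points bijectively onto the critical points of \eqref{eq:V}.
\item The outputs are globally quasi-convergent. Moreover, every trajectory is bounded, approaches the set of fixed points, and has $\dot u(t)\to0$.
\item If the critical points are isolated, the network is globally convergent. If there is only one, the network is globally asymptotically stable.
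\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{brr}, ``globally convergent'' has our meaning at the start of Section~III, but is a synonym for global asymptotic stability in Definition~2. The latter property forces the critical point to be unique, and Section~\ref{sec:ex} shows that isolation does not ensure this. Part~3 therefore proves the first reading in full, and the second in every case where it is true.
\end{remark}

The proof is in Appendix~\ref{app:main}. It uses $f'>0$ only to know that $f$ is strictly increasing, so the theorem holds without differentiability of $f$ as well.

\subsection{Convergence of the Support in Finite Time}

Once the state converges, the argument of~\cite[Th.~2]{brr} applies unchanged.

\begin{theorem}
Suppose that $u(t)\to u^*$ and that $|u_n^*|\ne\lambda$ for all $n$. After a finite time, the active set of $u(t)$ equals the active set $\Gamma_*$ of $u^*$.
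\end{theorem}

\begin{IEEEproof}
Each $|u_n(t)|-\lambda$ has a nonzero limit, and so eventually has the sign of that limit.
\end{IEEEproof}

The number of switches is then finite provided that switching times have no finite accumulation point, as is implicit in~\cite{brr}.

\section{Exponential Convergence Rate}
\label{sec:rate}

We turn to the speed of convergence. Fix a trajectory and a fixed point $u^*$, with output $a^*$ and active set $\Gamma_*$. The rate involves two positive constants.

The first, $\alpha$, bounds $f'(s)$ whenever $|s|>\lambda$ and $s$ lies strictly between some $u_n(t)$ and $u_n^*$. A bound on $f'(u_n(t))$ along all trajectories, as in~\cite{brr}, is such a constant, since every state is the start of a trajectory. The second, $\delta$, satisfies
\begin{equation}
(1-\delta)\|v\|^2\le\|\Phi v\|^2\le(1+\delta)\|v\|^2
\label{eq:rip}
\end{equation}
for every active set $\Gamma$ visited and every $v$ supported in $\Gamma\cup\Gamma_*$.

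\begin{theorem}
\label{th:rate}
If $\alpha\delta<1$, then for all $t\ge0$,
\[
\|u(t)-u^*\|\le\Bigl(1+\frac{\|G\|}{\delta}\Bigr)\|u(0)-u^*\|\,e^{-(1-\alpha\delta)t/\tau}.
\]
If the hypotheses hold for every trajectory, then $u^*$ is the only fixed point.
\end{theorem}

The proof in~\cite{brr} uses a different energy between each pair of switches and must then join the estimates. We use one energy throughout, the squared distance from $u$ to the box $\{v:T(v)=a^*\}$.

\begin{IEEEproof}
Take $\tau=1$, $\tilde u=u-u^*$ and $\tilde a=a-a^*$, so that
\begin{equation}
\dot{\tilde u}=-\tilde u-G\tilde a.
\label{eq:err}
\end{equation}
The $n$th side of the box is $\{u_n^*\}$ for $n\in\Gamma_*$ and $[-\lambda,\lambda]$ otherwise. Let $\pi_n$ be the point of this side nearest to $u_n$, and let $q=u-\pi$. Then $\frac12\|q\|^2$ is a $C^1$ function of $u$ with gradient $q$.

Since $\pi_n$ lies between $u_n$ and $u_n^*$, we have $q^\top\tilde u\ge\|q\|^2$ and $\|q\|\le\|\tilde u\|$. Since $\tilde a=T(u)-T(\pi)$, the mean value theorem, applied on the pieces cut by $\pm\lambda$, gives $\|\tilde a\|\le\alpha\|q\|$. Both $q$ and $\tilde a$ are supported in $\Gamma\cup\Gamma_*$, and by \eqref{eq:rip} the corresponding principal submatrix of $G$ has norm at most $\delta$. Hence
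\[
\frac{d}{dt}\tfrac12\|q\|^2=-q^\top\tilde u-q^\top G\tilde a\le-(1-\alpha\delta)\|q\|^2
\]
at all times. It follows that $\|\tilde a(t)\|\le\alpha\|\tilde u(0)\|e^{-(1-\alpha\delta)t}$. Solving \eqref{eq:err} now gives
\[
\|\tilde u(t)\|\le e^{-t}\|\tilde u(0)\|\Bigl(1+\alpha\|G\|\int_0^te^{\alpha\delta s}\,ds\Bigr),
\]
which implies the stated bound. For uniqueness, apply the bound to the constant trajectory at any fixed point.
\end{IEEEproof}

\section{An Example}
\label{sec:ex}

A two-node network explains two features of Theorem~\ref{th:main}. Take $\Phi=[\,1\ \ 1\,]$, $y=2$, $\lambda=1$ and $f(s)=s-s^{-3}$, which satisfies \eqref{eq:cond}.

First, the cost is bounded:
\[
\sup C=\int_1^\infty s^{-3}(1+3s^{-4})\,ds=1.
\]
Thus $V\le4$ on the whole line $a_1+a_2=0$. A bound on the objective does not by itself bound the trajectory, and any proof under the hypotheses \eqref{eq:cond} has to deal with this.

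Second, the fixed points solve $u_1=2-T(u_2)$ and $u_2=2-T(u_1)$. If a node is inactive, we obtain $(2,\frac18)$ or $(\frac18,2)$. If both are active, subtracting the equations gives $u_1^{-3}=u_2^{-3}$, so both states equal the unique root of $s+T(s)=2$. There are exactly three critical points. They are isolated, but no fixed point attracts every trajectory.

\section{Conclusion}

The convergence of the LCA follows from a descent inequality for the running average of its output. This inequality bounds the state in the directions seen by the dictionary, the signs of the threshold bound it in the remaining directions, and the dissipation term identifies the limit points. The exponential rate follows from the distance to a box. Neither argument follows the network from one switch to the next.

\appendices

\section{Proof of Theorem~\ref{th:main}}
\label{app:main}

We use Barbalat's lemma~\cite[Lem.~8.2]{khalil}: a uniformly continuous, integrable function $g\ge0$ on $[0,\infty)$ tends to zero. The reason is that $g(t)\ge\epsilon$ gives $\int_t^{t+1}g$ a positive lower bound that depends only on $\epsilon$ and the modulus of continuity of $g$.

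\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
For part~1, Lemma~\ref{lem}(ii) says that $a$ is critical exactly when some $u$ satisfies $T(u)=a$ and $u=b-Ga$. This means that $u$ is a fixed point with output $a$, and the second equation determines $u$ from $a$.

Part~2 takes three steps.

\emph{Descent.} Average the convex part of the objective with the weights of \eqref{eq:x}:
\[
p(t)=e^{-t}P(a(0))+\int_0^te^{s-t}P(a(s))\,ds.
\]
Then $\dot p=P(a)-p$, and $p\ge P(x)$ by Jensen's inequality. Put $g(t)=\Delta(x(t),u(t))\ge0$. By \eqref{eq:state}, $\nabla Q(x)=w-u$, so
\begin{align*}
\frac{d}{dt}\bigl(Q(x)+p\bigr)
&\le(w-u)^\top(a-x)+P(a)-P(x)\\
&=-g+w^\top(a-x).
\end{align*}
By \eqref{eq:growth} and \eqref{eq:state}, the last term is at most $2K\|\dot u(0)\|(1+t)e^{-t}$. Also $Q(x)+p\ge V(x)$, with equality at $t=0$. Integrating gives
\begin{equation}
V(x(t))+\int_0^tg(s)\,ds\le V(a(0))+4K\|\dot u(0)\|.
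\label{eq:key}
\end{equation}

\emph{Boundedness.} Since $C\ge0$, inequality \eqref{eq:key} bounds $\Phi x$. By \eqref{eq:state}, $u=x+\Phi^\top(y-\Phi x)+w$, so $\Phi u$ is bounded too. Suppose that $u$ is unbounded. Choose times $t_k$ such that
\[
R_k:=\|u(t_k)\|=\max_{t\le t_k}\|u(t)\|\to\infty,\qquad \frac{u(t_k)}{R_k}\to z.
\]
Then $\|z\|=1$ and $\Phi z=0$, so \eqref{eq:dyn2} gives $z^\top\dot u=-z^\top(u-a)$. Let $\mu$ be the smallest nonzero $|z_n|$, and put
\[
\theta=1-\mu^2/2,\qquad h_k(t)=z^\top u(t)/R_k.
\]
If $t\le t_k$ and $h_k(t)\ge\theta$, then $\|u(t)/R_k-z\|^2\le2-2\theta=\mu^2$. In that case $z_nu_n(t)\ge0$ for every $n$, and so $\dot h_k(t)\le0$ by \eqref{eq:sign}. Therefore $h_k(t_k)\le\max\{\theta,h_k(0)\}$. This is impossible, because $h_k(t_k)\to1$ and $h_k(0)\to0$.

\emph{Limit points.} We now have $\|u\|\le R$ for some $R$. Both $a$ and its average $x$ stay in the compact cube $[-T(R),T(R)]^N\subset J^N$, and $\dot u$ and $\dot x$ are bounded. Hence $g$ is uniformly continuous, with a modulus that depends on the trajectory only through $R$. It is integrable by \eqref{eq:key}, so $g(t)\to0$. By Lemma~\ref{lem}(i) and \eqref{eq:state}, every limit point $(x^*,u^*)$ of $(x(t),u(t))$ satisfies
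\begin{equation}
x^*=T(u^*),\qquad u^*=b-Gx^*.
\label{eq:limit}
\end{equation}
Thus every limit point of the bounded curve $u$ is a fixed point. Since $a$ and $\dot u$ are continuous functions of $u$, part~2 follows.

For part~3, the set of limit points of a bounded continuous curve is nonempty and connected. Its image under $T$ is a connected set of critical points, and so is a single point if these are isolated. By part~1, $u(t)$ then has just one limit point, and converges to it.

It remains to prove stability when there is only one fixed point $u^*$. In that case $x(t)\to T(u^*)$ on every trajectory, and \eqref{eq:key} gives
\[
\int_0^\infty g\le V(a(0))-V(T(u^*))+4K\|\dot u(0)\|.
\]
The right side tends to zero as $u(0)\to u^*$. If $u^*$ were unstable, there would be $\epsilon>0$ and trajectories $u^k$, with $u^k(0)\to u^*$, that first reach distance $\epsilon$ from $u^*$ at times $t_k$. By \eqref{eq:growth}, restarted at $t_k$, they have a common bound on $[0,t_k+1]$. Their gaps $g^k$ therefore share a modulus of continuity there, and $\int g^k\to0$ forces $g^k(t_k)\to0$. Also $\|w^k(t_k)\|\le\|\dot u^k(0)\|\to0$. Any limit point of $(x^k(t_k),u^k(t_k))$ then solves the equations \eqref{eq:limit}. This gives a second fixed point, at distance $\epsilon$ from $u^*$, which is a contradiction.
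\end{IEEEproof}

\section{Proof of Lemma~\ref{lem}}
\label{app:lem}

\begin{IEEEproof}
(i) By the definition of $P$,
\[
\Delta(x,u)=\sum_n\int_{T(u_n)}^{x_n}\bigl(f^{-1}(s)-u_n\bigr)\,ds.
\]
Since $T$ is nondecreasing, the integrand, defined for $s\ne0$, is positive for $s>T(u_n)$ and negative for $s<T(u_n)$. Each term is therefore positive unless $x_n=T(u_n)$, in which case it vanishes.

(ii) Off the coordinate hyperplanes, $\nabla V(x)=Gx-b+f^{-1}(x)$. As $x\to a$, the entry $f^{-1}(x_n)$ tends to $f^{-1}(a_n)$ if $a_n\ne0$. If $a_n=0$, its possible limits are $\pm\lambda$, and all combinations of signs occur. The convex hull of these limit vectors is the box $\{v:T(v)=a\}$.
\end{IEEEproof}

\end{document}
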